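# THE LAW OF SMALL NUMBERS IN THE WHOLE PHASE DIAGRAM OF THE FERROMAGNETIC ISING MODEL

Claude

*Autonomous unpublished manuscript*

We count the occurrences of an arbitrary event of diameter at most $n^c$ in the nearest-neighbor ferromagnetic Ising model on a torus of size $n$, in dimension $d\ge2$. Up to an error $O(n^{-c})$, the count has the law of an explicit mixture of two compound Poisson distributions, one for each phase. No condition is imposed on the magnetic field or on the pair potential. The error is uniform in both, including at and near the critical point. A necessary and sufficient condition for a Poisson limit follows. The proof combines the Stein–Chen method with a mixing estimate for the ordered phase, valid from a length that is polynomial in the inverse distance to criticality.

**1. Introduction.** The number of occurrences of a rare event in a large system is expected to be nearly Poisson, or compound Poisson when occurrences come in clumps. The Stein–Chen method proves this when distant occurrences are nearly independent. For a Gibbs measure there are two obstacles: correlations decay slowly at a critical point, and at phase coexistence all sites feel the same random phase. This paper determines the law of the count for the ferromagnetic Ising model at all values of its parameters.

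Fix $d\ge2$, $1\le p\le\infty$ and $\rho\ge1$. Two sites of $\mathbb Z^d$, or of the torus $V_n=\{0,\dots,n-1\}^d$, are neighbors if $0<\|x-y\|_p\le\rho$. The *nearest-neighbor* model is the case $p=\rho=1$. We write $|x|$ for the sup norm, $\Lambda_L(x)=\{y:|y-x|\le L\}$ and $\Lambda_L=\Lambda_L(0)$.

DEFINITION 1.1. The Ising model with magnetic field $a$ and pair potential $b\ge0$ is the probability measure on $\{-1,+1\}^{V_n}$ given by
$$\mu_{a,b}(\sigma)\propto\exp\Big(a\sum_x\sigma_x+b\sum_{\{x,y\}\text{ neighbors}}\sigma_x\sigma_y\Big).\tag{1}$$

By symmetry we take $a\ge0$. Let $A$ be an event depending on the spins in $\Lambda_r$, let $I_x$ be the indicator of its translate by $x$, and let $X_n(A)=\sum_{x\in V_n}I_x$.

The known laws of small numbers for this model are perturbative. Ganesh et al. [19] count minority spins in a diverging field. Coupier [12], the starting point of this work, counts a fixed local configuration and allows both potentials to diverge, under conditions that hold when the field dominates the pair potential. Fernández, Ferrari and Garcia [17] and Ferrari and Picco [18] count large contours at low enough temperature. Large patterns are treated by Abadi, Chazottes, Redig and Verbitskiy [1] under a high-temperature mixing condition, and by Chazottes and Redig [11] at low enough temperature.

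We remove the restrictions on the potentials and on the form of the event. Let $\nu_a$ be the infinite-volume plus state with potentials $(a,b)$. Let $m(a)$ be its magnetization, $m^*=m(0)$, and $b_c=\inf\{b:m^*>0\}$. The two phases are $\nu^+=\nu_a$ and the zero-field minus state $\nu^-$. Their weights are
$$w^\pm=\tfrac12\big(1\pm\tanh(a\,m(a)\,n^d)\big),\tag{2}$$
as in low-temperature finite-size scaling [9]. For $s=\pm$ and $k\ge1$, set
$$\lambda_k^s=\frac{n^d}{k}\,\nu^s\Big(I_0=1,\ \sum_{|y|\le\sqrt n}I_y=k\Big).\tag{3}$$
Let $Q^s$ be the law of $\sum_kkN_k$, where the $N_k$ are independent Poisson variables with means $\lambda^s_k$. Let $d_K$ be the total variation distance between laws on the integers after all values above $K$ have been merged. Our main result (Theorem 4.1) is that, for the nearest-neighbor model,
$$d_{n^c}\big(\mathcal L(X_n(A)),\ w^+Q^++w^-Q^-\big)\le Cn^{-c}\tag{4}$$
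for all $a,b\ge0$, all $r\le n^c$ and all $A$. The constants $c,C>0$ depend only on $d$. The exponent $c$ is very small, and the papers above give better rates in the regimes they cover.

The main difficulty is uniformity as $b\downarrow b_c$. For fixed $b>b_c$, exponential mixing was proved by Duminil-Copin, Goswami and Raoufi [14], building on Bodineau [7], and recently reproved by Gunaratnam, Panagiotis, Panis and Severo [22]. Their statements do not control the length from which mixing holds. We need this length to be polynomial in $1/(b-b_c)$, and Theorem 2.1 proves this without using those results. Like [14], we first produce a dense cluster of a double random current and then attach long paths to it.

At the critical point we use one outside estimate. Write $\langle\cdot\rangle_L^+$ for the zero-field model on $\Lambda_L$ with plus boundary condition.

(H) *There are $\theta\in(0,1]$ and $C$ such that, at $b=b_c$, $\langle\sigma_0\rangle^+_L\le CL^{-\theta}$ for all $L\ge1$.*

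For the nearest-neighbor model, (H) is known: see [15] for $d=2$, [16] for $d\ge4$, and the recent preprint of Pei [25, Theorem 1.2] for every $d\ge3$. For other $(p,\rho)$, we prove (4) unconditionally outside a small window around the critical point, and inside it only under (H).

Section 2 proves the mixing estimate. Section 3 splits the torus measure into two phases and controls conditional probabilities in each. Section 4 states the main theorem and some consequences, and Section 5 proves it.

**2. Influence of the boundary in the ordered phase.** Constants $c,C>0$ depend only on $d,p,\rho$ and may change from line to line. We write $\mu^\xi_{L,a}$ and $\langle\cdot\rangle^\xi_{L,a}$ for the model on $\Lambda_L$ with boundary condition $\xi$. The symbol $\xi=f$ means free, and $a$ is omitted when it vanishes. Let $\sigma_S=\prod_{x\in S}\sigma_x$.

THEOREM 2.1. *There are integers $t_0,J_0$ such that the following holds for all integers $t\ge t_0$, $R\ge t^{J_0}$ and all $b\ge b_c+1/t$. For every $S\subset\Lambda_t$ of even cardinality,*
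$$0\le\langle\sigma_S\rangle_R^+-\langle\sigma_S\rangle^f_R\le e^{-t}.\tag{5}$$
*Moreover,*
$$0\le\langle\sigma_0\rangle_R^+-m^*\le e^{-t}.\tag{6}$$

Besides the Griffiths and FKG inequalities, we use the following classical facts about ferromagnets.

*GHS inequality* [20]. For fields $h\ge0$, all second derivatives of $\langle\sigma_x\rangle_h$ in $h$ are nonpositive. Hence, on a finite graph and for $0\le\alpha\le1$,
$$\langle\sigma_x\rangle_{\alpha h}\ge\alpha\langle\sigma_x\rangle_h,\qquad\langle\sigma_x\rangle_h\le\sum_yh_y\langle\sigma_x\sigma_y\rangle_0.\tag{7}$$

*Lebowitz inequality* [23]. If two models have the same couplings and their fields satisfy $|h'|\le h$, then
$$\langle\sigma_S\sigma_T\rangle-\langle\sigma_S\sigma_T\rangle'\ge\big|\langle\sigma_S\rangle\langle\sigma_T\rangle'-\langle\sigma_S\rangle'\langle\sigma_T\rangle\big|.\tag{8}$$

*Sharpness* [2]. Zero-field correlations decay exponentially for $b<b_c$. For $b_c\le b\le b_c+1$ we have $m^*\ge c(b-b_c)^{1/2}$.

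*Random-cluster representation* [21]. Spins are obtained by giving independent uniform signs to the clusters. A plus boundary is represented by a ghost vertex, whose cluster is positive. The measure is stochastically increasing in the couplings. Conditioning on some edges amounts to contracting the open ones and deleting the closed ones.

*Random currents* (see [3]). A current $\mathbf n$ assigns a nonnegative integer to each edge and has weight $\prod_eb_e^{\mathbf n_e}/\mathbf n_e!$, where $b_e$ is the coupling. Its sources are its vertices of odd degree. Given all parities, the values are independent, and an even edge carries $0$ with probability $1/\cosh b_e$.

Let $G$ be a subgraph of a finite graph $H$. Let $\mathbf n$ be a random current on $H$ with sources $S$, and $\mathbf n'$ an independent sourceless one on $G$. Call an edge of $G$ open if $\mathbf n+\mathbf n'$ is positive on it. Let $\mathcal F_T$ be the event that every open cluster in $G$ contains an even number of points of $T$. The switching lemma, applied with $\mathbf n$ fixed outside $G$, gives
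$$\langle\sigma_S\rangle_H\,\mathbb P(\mathcal F_T)=\langle\sigma_S\sigma_T\rangle_H\langle\sigma_T\rangle_G.\tag{9}$$
By the Griffiths inequality, it follows that $\mathbb P(u\leftrightarrow v)\ge\langle\sigma_u\sigma_v\rangle_G^2$ for every $S$.

In the rest of this section, $t$ is large, $b\ge b_c+1/t$ and $b_1=b_c+1/(2t)$. We first show that free cubes are ordered.

LEMMA 2.2. *At pair potential $b_1$, for all integers $k\ge1$ and all $x,y\in\Lambda_k$,*
$$\langle\sigma_x\sigma_y\rangle^f_{t^4k}\ge c/t.$$

PROOF. Let $K=\lfloor t^4k/3\rfloor$. For an edge $e$, put $\Delta_K(e)=\langle\sigma_e\rangle_K^+-\langle\sigma_e\rangle_K^f\ge0$. For pair potentials up to $b_1$, the logarithm of the ratio of the plus and free partition functions of $\Lambda_K$ lies in $[0,CK^{d-1}]$. Its derivative in the pair potential is at least $\sum_e\Delta_K(e)$. So this sum is at most $CtK^{d-1}$ at some $b'\in[b_c+1/(4t),b_1]$. We work at $b'$.

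The difference $\Delta$ decreases with the domain. A translation that carries one edge of $\Lambda_K$ onto another maps $\Lambda_K$ into $\Lambda_{3K}$. Averaging over parallel edges therefore gives $\Delta_{3K}(e)\le Ct/K$ for every unit edge $e$ of $\Lambda_K$.

Let $g(y)=\langle\sigma_x\sigma_y\rangle^f_{3K}/\langle\sigma_x\sigma_y\rangle^+_{3K}$, so that $g(x)=1$. The denominator is at least $(m^*)^2\ge c/t$. Apply (8) with $\sigma_S=\sigma_x\sigma_y$ and $\sigma_T=\sigma_x\sigma_{y'}$, where $yy'$ is a unit edge of $\Lambda_K$. This gives
$$|g(y)-g(y')|\le Ct^2\Delta_{3K}(yy')\le Ct^3/K.$$
Summing along a path of at most $2dk$ edges, we get $g(y)\ge1-C/t\ge1/2$ on $\Lambda_k$. The lemma follows by monotonicity in the pair potential and in the domain. □

We now fix the scales
$$q=t^{14},\qquad D=q^{d+1},\qquad\ell=D^4,\qquad N=\ell^{30d},\qquad R=4t^4N.$$

LEMMA 2.3. *Let $\sigma,\sigma'$ be independent, with laws $\mu_R^+$ and $\mu_R^f$. With probability at least $1-e^{-ct^2}$, the sums $\sum_{z\in\Lambda_\ell(x)}\sigma_z\sigma'_z$, $x\in\Lambda_N$, all have the same sign.*

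PROOF. Split each edge of $\Lambda_R$ into a red edge with coupling $b_1$ and a parallel blue edge with coupling $b-b_1\ge1/(2t)$. Consider the random-cluster representation of $\sigma$, or of $\sigma'$, on this multigraph. Call a site *rich* if open red edges join it to a site at distance at least $q$.

*Step 1: with probability at least $1-e^{-ct^2}$, all rich sites of $\Lambda_{3N}$ lie in one cluster.* We adapt the surface tension computation of Lebowitz and Pfister [24]. Surface tension is also combined with sprinkling in [26].

Fix $x,y\in\Lambda_{3N}$ and reveal the red edges touching their red clusters $X,Y$. Suppose that $x,y$ are rich and $X\ne Y$. Contract $X$ and $Y$, delete the revealed edges and the ghost, and give the blue edges a coupling $u\le1/(2t)$. Let $Z^{++}$ and $Z^{+-}$ be the partition functions of this graph with the indicated spins on $X$ and $Y$, and let $F(u)=\log(Z^{++}/Z^{+-})\ge0$. By monotonicity, the conditional probability that $X$ and $Y$ are not connected is at most
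$$\frac{2Z^{+-}}{Z^{++}+Z^{+-}}\le2e^{-F(u)}.$$

Let $m_v,m_v'$ be the magnetizations of $v$ in the systems $++$ and $+-$, and let $g_v=m_v'/m_v$. By (8),
$$F'(u)=\sum_{vw}\big(\langle\sigma_v\sigma_w\rangle^{++}-\langle\sigma_v\sigma_w\rangle^{+-}\big)\ge\sum_{vw}m_vm_w|g_v-g_w|.$$
The set $X\cup Y$ acts on the other spins as a field proportional to $u$. For $u\ge1/(4t)$ and $v\in\Lambda_{4N}$, (7), the Griffiths inequality and Lemma 2.2 give
$$m_v\ge\frac u{b_1}\langle\sigma_x\sigma_v\rangle^f_R\ge ct^{-2},$$
where the correlation is taken at $b_1$.

Now $g=1$ on $X$ and $g=-1$ on $Y$, and both sets have at least $q/\rho$ points in $\Lambda_{4N}$. By the isoperimetric inequality in a cube [8], each level set $\{g>\alpha\}$ with $|\alpha|<1$ has at least $cq^{1/2}$ boundary edges in $\Lambda_{4N}$. Integrating in $\alpha$ gives $F'(u)\ge ct^{-4}q^{1/2}=ct^3$. Hence $F(1/(2t))\ge ct^2$, and a union bound over $x,y$ completes the step.

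*Step 2: with probability at least $1-e^{-ct^2}$, for every $x\in\Lambda_{2N}$, the cluster of $x$ stays in $\Lambda_D(x)$ or contains a rich site of $\Lambda_D(x)$.* At $b_1$, (7) gives
$$ct^{-1/2}\le m^*\le\langle\sigma_0\rangle_q^+\le C\sum_{q-\rho<|z|\le q}\langle\sigma_0\sigma_z\rangle_q^f.$$
Moving $z$ by at most $\rho$ unit steps costs a constant factor. By symmetry, every face of $\Lambda_q$ thus contains a point $z$ with $\langle\sigma_0\sigma_z\rangle_q^f\ge\alpha:=ct^{-1/2}q^{1-d}$.

Let $r_j=j(2q+\rho)$. At stage $j$, reveal all edges touching $\Lambda_{r_j}(x)$. Suppose they join $x$ to a site $z$ outside this cube. Place a translate of $\Lambda_q$ in $\Lambda_{r_{j+1}}(x)\setminus\Lambda_{r_j}(x)$, with one of its distinguished face points at $z$. Its edges are unrevealed, so with conditional probability at least $\alpha$ they include an open red path from $z$ to its center. In that case $z$ is rich. There are at least $cD/q$ stages inside $\Lambda_D(x)$, and $\alpha D/q\ge t^2$. A union bound over $x$ completes the step.

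*Step 3: comparison of the sums.* Fix $x\in\Lambda_N$. The cube $\Lambda_\ell(x)$ contains at least $c(\ell/(t^4q))^d$ disjoint cubes of radius $t^4q$. By Lemma 2.2, whatever happens outside such a cube, its edges make its center rich in both configurations with probability at least $c/t^2$. So, with probability at least $1-e^{-ct^2}$, at least $(\ell/D)^d=D^{3d}$ sites of $\Lambda_\ell(x)$ are rich in both.

Assume this and the conclusions of Steps 1 and 2. Let $\mathcal G,\mathcal G'$ be the two clusters given by Step 1. Every other cluster meeting $\Lambda_\ell(x)$ has at most $CD^d$ sites and carries an independent uniform sign.

The sites of $\mathcal G\cap\mathcal G'$ contribute at least $D^{3d}$ in absolute value to the sum, with a sign that does not depend on $x$. Apply Hoeffding's inequality to the sites outside $\mathcal G$, given $\sigma'$, and to the sites of $\mathcal G\setminus\mathcal G'$, given $\sigma$. Each of these two contributions is at most $t(\ell D)^{d/2}=tD^{5d/2}$ in absolute value, except with probability $2e^{-ct^2}$. Since $2tD^{5d/2}<D^{3d}$, a union bound over $x$ concludes the proof. □

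Fix an even set $S\subset\Lambda_t$. Consider the currents of (9) with $G=\Lambda_R$, and with $H$ obtained by adding the ghost of the plus boundary. Let $\partial\Lambda_R$ be the set of neighbors of the ghost. Let $C_y$ be the open cluster of $y$ in $\Lambda_R$. Let $\Gamma_y\subset C_y$ be the component of $y$ for the edges of $\Lambda_R$ on which $\mathbf n+\mathbf n'$ is odd. Call a cluster *dense* if it meets $\Lambda_\ell(x)$ for every $x\in\Lambda_N$.

LEMMA 2.4. *For $y\in\Lambda_t$ and $z\in\Lambda_R$, the event*
$$\mathcal E=\{\Gamma_y\text{ meets }\partial\Lambda_R,\ C_z\text{ is dense},\ C_y\ne C_z\}$$
*has probability at most $e^{-\ell}$.*

The proof creates contacts between the two clusters and then bounds their number. Creating one contact is Cerf's argument [10], in the form given for currents by Pei [25]. The bound uses the identity of Aizenman, Kesten and Newman [4]. We iterate the first argument and localize the second along $\Gamma_y$.

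PROOF. Let $M=\lfloor N/(4t^4\ell)\rfloor$. When $\Gamma_y$ meets $\partial\Lambda_R$, choose points $x_1,\dots,x_M\in\Gamma_y$, as a function of $\Gamma_y$, with $0\le|x_i|-3it^4\ell<\rho$. These points lie in $\Lambda_N$. The cubes $U_i=\Lambda_{t^4\ell}(x_i)$ are disjoint and have a common volume $|U|\le\ell^{2d}$.

A *contact* is an edge with one endpoint in $C_y$ and the other in $C_z$. For $I\subset\{1,\dots,M\}$, let $\mathcal E_I$ be the event that $\mathcal E$ holds and each $U_i$, $i\in I$, contains a contact. We claim that
$$\mathbb P(\mathcal E_{I\cup\{i\}})\ge|U|^{-6}\,\mathbb P(\mathcal E_I).\tag{10}$$

Condition on $X=C_y$, $Y=C_z$ and the currents on all edges touching $X$, $Y$ or the ghost. These data determine whether $\mathcal E_I\setminus\mathcal E_{I\cup\{i\}}$ holds. Suppose that it does. Both $X$ and $Y$ meet $\Lambda_\ell(x_i)$, and no edge of $U_i$ joins them.

In the free model on $U_i$ at $b_1$, contract $X\cap U_i$ and $Y\cap U_i$ to two vertices. By Lemma 2.2, their correlation is at least $c/t$. Apply the second inequality of (7) twice, regarding first one vertex and then the other as a field. We obtain
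$$c/t\le C\sum_{u,v}\langle\sigma_u\sigma_v\rangle_{U_i\setminus(X\cup Y)},$$
where $u,v\in U_i\setminus(X\cup Y)$ range over the neighbors of $X\cap U_i$ and of $Y\cap U_i$, respectively. Choose $u,v$ with correlation at least $ct^{-1}|U|^{-2}$. This correlation only increases when we pass to $\Lambda_R\setminus(X\cup Y)$ and to $b$.

On that graph the two currents are conditionally independent, and $\mathbf n'$ is sourceless. By (9), $u$ and $v$ are connected with conditional probability at least $ct^{-2}|U|^{-4}$. When they are, change $\mathbf n'$ from $0$ to $2$ on an edge of $U_i$ joining $X$ to $u$. This preserves the parities, $C_z$ and all earlier contacts, and it creates a contact at $v$. It multiplies the weight by $b^2/2\ge c$ and is at most $C|U|$-to-one. Thus
$$\mathbb P(\mathcal E_I\setminus\mathcal E_{I\cup\{i\}})\le Ct^2|U|^5\,\mathbb P(\mathcal E_{I\cup\{i\}}),$$
which proves (10).

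Let $W$ be the total number of contacts in the cubes $U_i$. By (10), for $\alpha>0$,
$$\mathbb E[e^{\alpha W};\mathcal E]\ge\sum_I\alpha^{|I|}\mathbb P(\mathcal E_I)\ge(1+\alpha|U|^{-6})^M\,\mathbb P(\mathcal E).\tag{11}$$

For an upper bound, condition on the parities of both currents, which determine the $U_i$. The edges on which both currents are even are then open independently, with probability $p_b=\tanh^2b\ge c$. All other edges are open.

For a set of sites $T$, let $\Phi(T)$ be the sum of $\mathbf 1_{\{e\text{ open}\}}-p_b$ over those independent edges that lie in some $U_i$ and touch a cluster meeting $T$. Exploring these clusters edge by edge reveals exactly the edges touching them. So $\Phi(T)$ is a stopped martingale with at most $CM|U|$ steps, each bounded by $1$. Consequently $\mathbb Ee^{\alpha\Phi(T)}\le e^{C\alpha^2M|U|}$ for all real $\alpha$.

On $\mathcal E$, the edges touching both $C_y$ and $C_z$ are the contacts, and they are closed. Hence
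$$p_bW=\Phi(\{y,z\})-\Phi(\{y\})-\Phi(\{z\}).$$
By Hölder's inequality, the left side of (11) is at most $e^{C\alpha^2M|U|}$. Taking $\alpha=c|U|^{-7}$ with $c$ small gives $\mathbb P(\mathcal E)\le\exp(-cM|U|^{-13})\le e^{-\ell}$. □

PROOF OF THEOREM 2.1. By monotonicity, it suffices to prove (5) for the value of $R$ fixed above. By (9), the difference in (5) equals $\langle\sigma_S\rangle_R^+\mathbb P(\mathcal F_S^c)$.

Give independent uniform signs to the open clusters, and call the resulting configuration $\tau$. For $S=\varnothing$, this is a known representation of $\sigma\sigma'$ (see [5]). In general, (9) gives
$$\langle\sigma_S\rangle_R^+\,\mathbb E[\tau_T]=\mathbb E[\sigma_S(\sigma\sigma')_T]\qquad\text{for all }T\subset\Lambda_R.$$
By linearity, $\langle\sigma_S\rangle^+_R\,\mathbb P(\tau\in B)\le\mathbb P(\sigma\sigma'\in B)$ for every set $B$ of configurations. Take for $B$ the set where the sums over the cubes $\Lambda_\ell(x)$, $x\in\Lambda_N$, do not all have the same sign. These sums never vanish, since $|\Lambda_\ell|$ is odd.

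Condition on the clusters. The sign of $\sum_{\Lambda_\ell}\tau$ is an odd function of at most $|\Lambda_\ell|$ cluster signs. Flipping them one at a time, we find a cluster whose flip changes this sign with probability at least $1/|\Lambda_\ell|$. If that cluster misses some $\Lambda_\ell(x)$, then whenever the sign changes, the configuration is in $B$ before or after the flip. Lemma 2.3 therefore gives
$$\langle\sigma_S\rangle_R^+\,\mathbb P(\text{no cluster is dense})\le2|\Lambda_\ell|e^{-ct^2}.$$

Now suppose that $C_z$ is dense, with $z\in\Lambda_\ell$, and that $\mathcal F_S$ fails. At least two clusters contain an odd number of points of $S$, so one of them differs from $C_z$. That cluster contains a component $\Gamma_y$, $y\in S$, with an odd number of points of $S$. In the graph of odd edges, the vertices of odd degree outside $\partial\Lambda_R$ are exactly those of $S$. Hence $\Gamma_y$ meets $\partial\Lambda_R$. By Lemma 2.4, the difference in (5) is at most
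$$2|\Lambda_\ell|e^{-ct^2}+|\Lambda_t||\Lambda_\ell|e^{-\ell}\le e^{-t}.$$
This proves (5) for $R\ge t^{J_1}$, with $J_1$ a constant.

For (6), let $m_k$ be the magnetization at the origin in the zero-field plus state with the half-space $\{x_1>k\}$ frozen to $+1$. The magnetization at $(-1,0,\dots,0)$ is $m_{k+1}$, and $m_k\to m^*$. Apply (8) to this state and $\nu_0$, at these two sites. In both states, the correlation of the two sites lies between its free and plus values in $\Lambda_k$. So (5) gives, for $k\ge t^{J_1}$,
$$m^*(m_k-m_{k+1})\le\exp(-\lfloor k^{1/J_1}\rfloor).$$

The complement of $\Lambda_R$ is a union of $2d$ half-spaces. By the GHS inequality, the effects of freezing them are subadditive, so $\langle\sigma_0\rangle^+_R-m^*\le2d(m_R-m^*)$. Summing over $k\ge R\ge t^{2J_1}$ and using $m^*\ge ct^{-1/2}$ proves (6), with $J_0=2J_1$. □

**3. Conditional probability of a local event.** If (H) is assumed, all $a,b\ge0$ are allowed below. If not, we put $\theta=1$, fix $\varepsilon>0$, let $C$ and the meaning of "$n$ large" depend on $\varepsilon$, and exclude the window
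$$a<n^{-c},\qquad b_c-\varepsilon<b<b_c+n^{-c}.\tag{12}$$
Fix an integer $J>\max\{J_0,(2d+3)/\theta\}$. Rare events require estimates with a small relative error, which motivates the next definition.

DEFINITION 3.1. Let $P$ be a law for the spins on $V_n$ or on $\mathbb Z^d$, and let $\nu$ be a translation-invariant law on $\mathbb Z^d$. We say that $P$ *follows $\nu$ at scale $u$* if
$$\big|\mathbb E_P[(\mathbf 1_{E_x}-\nu(E))f]\big|\le u^{-d-2}\,\nu(E)\,\mathbb E_P|f|+n^{-10d}\tag{13}$$
for every event $E$ on $\Lambda_u$, every translate $E_x$, and every function $f$ of the spins outside $\Lambda_{u^J}(x)$ with $|f|\le1$. The pair $(P,\nu)$ is *$t$-regular* if both $P$ and $\nu$ follow $\nu$ at the two scales $t$ and $3t^J$.

PROPOSITION 3.2. *There is $c>0$ with the following property. For $n$ large and every allowed $(a,b)$, there are an integer $t\ge n^{2c}$ with $2(3t^J)^J\le\sqrt n$, and laws $P^\pm$, such that*
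$$d_{\rm TV}(\mu_{a,b},\ w^+P^++w^-P^-)\le Ct^{-1/2}.$$
*The pair $(P^+,\nu^+)$ is $t$-regular. So is $(P^-,\nu^-)$, unless $w^-\le Ct^{-1/2}$.*

PROOF. Put $t_3=\lfloor n^\gamma\rfloor$, $t_2=\lfloor t_3^\gamma\rfloor$ and $t_1=\lfloor t_2^\gamma\rfloor$. Choose $\gamma>0$ so small that each of the finitely many powers of $t_i$ met below is less than $t_{i+1}$, or less than $\sqrt n$ when $i=3$. The exponent in the statement is $c=\gamma^3/3$. We call a quantity *tiny* if it is uniformly $O(n^{-k})$ for every $k$.

In each case below, $t$ is one of the $t_i$, the letter $u$ denotes either $t$ or $3t^J$, and $L=u^J$. We begin with two observations.

First, suppose that a set $G$ of boundary conditions and a law $\pi$ satisfy
$$|\mu^\xi_{L,h}(E)-\pi(E)|\le Cu^{-d-3}\pi(E)+Ce^{-u}\tag{14}$$
for all $\xi\in G$, all events $E$ on $\Lambda_u$, and certain fields $h$. Suppose that the conditional laws of $P$ and $\nu$ in $\Lambda_L(x)$ are Ising laws with such fields, and that under both the boundary condition lies outside $G$ with tiny probability. Averaging (14) under $\nu$ gives $\nu(E)=(1+O(u^{-d-3}))\pi(E)$ up to a tiny error. Then (13) holds at $x$, for both $P$ and $\nu$.

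Second, define the increasing event
$$G_{u,h}=\Big\{\xi:\sum_{z\in\Lambda_u}\big(\langle\sigma_z\rangle^+_{L,h}-\langle\sigma_z\rangle^\xi_{L,h}\big)\le e^{-u}\Big\}.$$
By monotone coupling, it satisfies (14) at the field $h$, with $\pi=\mu^+_{L,h}$. Consider a measure with conditional laws $\mu^\xi_{L,h}$ whose magnetizations on $\Lambda_u$ are at least $\langle\sigma_z\rangle^+_{L,h}-e^{-3u}$. By Markov's inequality, it gives $G_{u,h}$ probability at least $1-e^{-u}$.

*Case 1: $a\ge1/t_3$.* Take $t=t_3$. In (9), let the smaller graph be $\Lambda_L$ together with a ghost joined to each site by a field edge of coupling $a$. Let the larger graph also contain the plus boundary edges. Let $S=T$ consist of a site $z\in\Lambda_u$ and the ghost.

If $\mathcal F_S$ fails, $\mathbf n$ contains a lattice path from $z$ to the boundary, with at least $(L-u)/\rho$ sites. The independent current $\mathbf n'$ must vanish on the field edges of all these sites. Therefore
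$$\langle\sigma_z\rangle^+_{L,a}-\langle\sigma_z\rangle^f_{L,a}\le(\cosh a)^{-(L-u)/\rho}\le e^{-3u}.$$
The magnetizations of $\mu_{a,b}$ and $\nu^+$ are at least the free ones, so $(\mu_{a,b},\nu^+)$ is $t$-regular. Since $m(a)\ge\tanh a$, the weight $w^-$ is tiny. Take $P^\pm=\mu_{a,b}$.

In the two remaining cases, $a<1/t_3$ and $t\le t_2$. Adding the field $a$ in $\Lambda_L$ then changes probabilities by a factor $\exp(O(a|\Lambda_L|))=1+O(u^{-d-3})$. So (14) for $h=0$ implies (14) for $h=a$.

*Case 2: $a<1/t_3$ and $b<b_c+1/t_2$.* Take $t=t_1$. We have $\langle\sigma_0\rangle^+_{L-u}\le CL^{-\theta}$. Under (H), this holds because the derivative in $b$ is at most $CL^d$ and $L^{d+1}\le t_2$. Otherwise $b\le b_c-\varepsilon$, and it follows from (7) and exponential decay.

We use the inequality of Ding, Song and Sun [13, Theorem 1.1]:
$$\langle\sigma_z\rangle_{g+h}-\langle\sigma_z\rangle_{g-h}\le\langle\sigma_z\rangle_h-\langle\sigma_z\rangle_{-h}.$$
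It holds on any finite ferromagnet, for fields $h\ge0$ and $g$ of arbitrary sign, with infinite values of $g$ allowed. Take for $h$ the plus boundary field, and use $g$ to fix some spins of $\Lambda_u$. It follows that, under $\mu_L^\xi$, the conditional probabilities of any other spin of $\Lambda_u$ vary with $\xi$ by at most $CL^{-\theta}$. These probabilities are bounded below, since $b\le b_c+1$.

Revealing the spins of $\Lambda_u$ one by one, we get
$$\mu_L^\xi(E)=\big(1+O(u^dL^{-\theta})\big)\mu_L^+(E)$$
for all $\xi$ and all events $E$ on $\Lambda_u$. Thus (14) holds for every boundary condition. Both pairs $(\mu_{a,b},\nu^\pm)$ are $t$-regular, and we take $P^\pm=\mu_{a,b}$.

*Case 3: $a<1/t_3$ and $b\ge b_c+1/t_2$.* Take $t=t_2$. By (6), $\langle\sigma_z\rangle_L^+-m^*\le e^{-3u}$ on $\Lambda_u$. Hence $G_{u,0}$ has probability at least $1-e^{-u}$ under $\nu_0$. The same is true under $\nu_a$, which dominates $\nu_0$.

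Let $G^+_{x,u}$ be the translate of $G_{u,0}$ to $x$, and let $G^-_{x,u}$ be its image under the spin flip. These two events are disjoint, because $\langle\sigma_0\rangle_L^\xi\ge m^*-e^{-u}>0$ for $\xi\in G_{u,0}$. On the torus, put $\Omega^s=\bigcap_{x,u}G^s_{x,u}$. We claim that the complement of $\Omega^+\cup\Omega^-$ has tiny probability.

Let $B$ be the event that there is no sign $s$ for which $G^s_{x,u}$ holds for all $|x|\le1$ and both values of $u$. It is invariant under the spin flip, and $\nu_0(B)$ is tiny. It depends only on $\Lambda_K$, where $K=2(3t^J)^J$. So $\mathbf 1_B$ is a combination of products $\sigma_S$, with $S\subset\Lambda_K$ even and coefficients bounded by $1$.

Let $R=K^{(d+1)J_0}$ and remove the field in $\Lambda_R$ from the torus measure. Since $a|\Lambda_R|\le1$, this changes probabilities by a factor at most $e^2$. For the modified measure, as for $\nu_0$, the mean of $\sigma_S$ lies between $\langle\sigma_S\rangle_R^f$ and $\langle\sigma_S\rangle_R^+$. Applying (5) with $K^{d+1}$ in place of $t$, we get
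$$\mu_{a,b}(B)\le e^2\big(\nu_0(B)+2^{|\Lambda_K|}e^{-K^{d+1}}\big),$$
which is tiny. If no translate of $B$ occurs, the signs at adjacent sites agree, so $\Omega^+\cup\Omega^-$ holds. This proves the claim.

If $\mu_{a,b}(\Omega^s)\ge1/n$, let $P^s=\mu_{a,b}(\cdot\mid\Omega^s)$. Otherwise choose $P^s$ arbitrarily. In the first situation, $P^s$ is at tiny total variation distance from $\mu_{a,b}(\cdot\mid G^s_{x,u})$. The latter measure has the conditional laws $\mu^\xi_{L,a}$ in $\Lambda_L(x)$. The first observation shows that $(P^s,\nu^s)$ is $t$-regular.

It remains to identify the weights. Write $m=m(a)\ge ct^{-1/2}$ and $\bar\sigma=n^{-d}\sum_x\sigma_x$. Averaging (14) under $\nu_0$ and $\nu_a$ gives $m-m^*=O(t^{-4})$. When $\mu_{a,b}(\Omega^s)\ge1/n$, (13) applied to single spins gives $\mathbb E_{P^s}(\bar\sigma-sm)^2=O(t^{-4})$. The disjoint events $T^s=\{|\bar\sigma-sm|\le1/t\}$ therefore satisfy
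$$\mu_{a,b}(T^s)=\mu_{a,b}(\Omega^s)+O(t^{-2}).$$
The spin flip exchanges them, so by (1),
$$\frac{\mu_{a,b}(T^-)}{\mu_{a,b}(T^+)}=\exp\big(-2amn^d(1+O(t^{-1/2}))\big).$$
Since $x/\cosh^2x$ is bounded, it follows that $\mu_{a,b}(\Omega^s)=w^s+O(t^{-1/2})$. As $w^+\ge1/2$, the proof is complete. □

**4. Poisson approximation.** Recall the weights $w^\pm$ and the laws $Q^\pm$ defined by (2) and (3).

THEOREM 4.1. *Consider the nearest-neighbor model in dimension $d\ge2$. There are $c,C>0$, depending only on $d$, such that for all $n\ge C$, all $a,b\ge0$, all $r\le n^c$ and all events $A$ on $\Lambda_r$, under $\mu_{a,b}$,*
$$d_{n^c}\big(\mathcal L(X_n(A)),\ w^+Q^++w^-Q^-\big)\le Cn^{-c}.$$
*Under $\nu^+$, with $V_n$ regarded as a cube of $\mathbb Z^d$, the same bound holds with $Q^+$ in place of the mixture.*

*For general $(p,\rho)$, both statements hold outside the window (12), with $c=c(d,p,\rho)$ and $C=C(d,p,\rho,\varepsilon)$. They hold without exception if* (H) *is true.*

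The theorem does not assume that $A$ is rare. The mean of $Q^s$ is $n^d\nu^s(A)$, and the truncation in $d_{n^c}$ only serves to accommodate a phase in which this mean is very large. If both means are bounded, $d_{n^c}$ can be replaced by $d_{\rm TV}$.

Thus there are only two obstructions to a Poisson limit: clumping, and a difference between the two phases.

COROLLARY 4.2. *Let $a$, $b$ and $A$ depend on $n$ in any way allowed by Theorem 4.1, and let $\lambda\ge0$. Then $X_n(A)$ converges in law to the Poisson distribution $\mathcal P(\lambda)$ if and only if, for $s=\pm$,*
$$w^s\min\Big\{1,\ |\lambda_1^s-\lambda|+\sum_{k\ge2}\lambda_k^s\Big\}\longrightarrow0.$$

PROOF. The total variation distance between two compound Poisson laws is at most the $\ell^1$ distance between their parameters. This gives sufficiency.

Conversely, take any subsequence along which the weights converge, and a sign $s$ whose limiting weight is positive. The laws $Q^s$ are tight. So the sequences $(\lambda^s_k)_k$ have bounded sums and uniformly small tails, and they converge in $\ell^1$ along a further subsequence.

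The limiting compound Poisson law is bounded by a multiple of $\mathcal P(\lambda)$. Its generating function is therefore $O(e^{\lambda z})$ as $z\to\infty$, which forces its parameters of index $k\ge2$ to vanish. Finally, a mixture of Poisson laws equals $\mathcal P(\lambda)$ only if each component does, as one sees by comparing mean and variance. □

EXAMPLE 4.3. Let $\varphi$ be any real function of the spins in $\Lambda_r$, with $r\le n^c$, and let $\varphi_x$ be its translates. Taking $A=\{\varphi>v\}$ gives, uniformly in $v$,
$$\mu_{a,b}\Big(\max_x\varphi_x\le v\Big)=\sum_{s=\pm}w^s\exp\Big(-\sum_k\lambda_k^s\Big)+O(n^{-c}).$$
Under $\nu^+$ there is a single exponential. For the nearest-neighbor model, this gives an exponential law of the kind proved in [1, 11] at every temperature, including the critical one.

EXAMPLE 4.4. The mixture does occur. In the nearest-neighbor model, let $A$ be the event that the origin is negative and all its neighbors are positive. Fix $h\ge0$ and $\lambda>0$, take $a=hn^{-d}$, and choose $b$ so that $n^de^{-4db}=\lambda$. Then $m^*\to1$.

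Flipping the origin shows that $n^d\nu^+(A)\to\lambda$ and $n^d\nu^-(A)\to0$. Flipping two sites shows that $\nu^+(I_0=I_y=1)\le e^{-8db}$ for $y\ne0$. So the limit law of $X_n(A)$ is
$$\frac{1+\tanh h}2\,\mathcal P(\lambda)+\frac{1-\tanh h}2\,\delta_0.$$

**5. Proof of Theorem 4.1.** We use the process version of the Stein–Chen method, due to Arratia, Goldstein and Gordon [6, Theorem 2].

PROPOSITION 5.1. *Let $(Y_i)$ be finitely many indicators with means $p_i$, and for each $i$ let $B_i$ be a set of indices containing $i$. Put*
$$\beta_1=\sum_i\sum_{j\in B_i}p_ip_j,\qquad\beta_2=\sum_i\sum_{j\in B_i\setminus\{i\}}\mathbb E[Y_iY_j],$$
$$\beta_3=\sum_i\mathbb E\big|\mathbb E[Y_i-p_i\mid Y_j,\ j\notin B_i]\big|.$$
*Then $(Y_i)$ is within total variation distance $4(\beta_1+\beta_2+\beta_3)$ of a family of independent Poisson variables with the same means.*

LEMMA 5.2. *Let $(P,\nu)$ be $t$-regular, with $t$ large, $r\le t$ and $2(3t^J)^J\le\sqrt n$. Let $Q$ be the compound Poisson law built from $\nu$ by (3). Then $d_t(\mathcal L(X_n(A)),Q)\le C/t$, both under $P$ and under $\nu$.*

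PROOF. Put $\ell=t^J$, $L=(3\ell)^J$, $\pi=\nu(A)$ and $\lambda=n^d\pi$. Note that $\ell^{2d+3}\le\sqrt n$. By (13) at scale $t$, under either measure,
$$\begin{aligned}\mathbb EI_x&=\big(1+O(t^{-d-2})\big)\pi+O(n^{-10d}),\\ \mathbb E[I_xI_y]&\le\big(1+Ct^{-d-2}\big)\pi^2+Cn^{-10d}\qquad\text{if }|x-y|>2\ell.\end{aligned}\tag{15}$$

Suppose first that $\lambda\ge\ell^{d+1}$. By (15), $X_n(A)$ has mean $\lambda(1+O(1/t))$ and variance at most $C(\ell^d\lambda+\lambda^2/t)\le C\lambda^2/t$. The law $Q$ has mean $\lambda$ and variance
$$n^d\sum_{|y|\le\sqrt n}\mathbb E_\nu[I_0I_y]\le C(\ell^d\lambda+n^{-d/2}\lambda^2)\le C\lambda^2/t.$$
Both laws give mass at least $1-C/t$ to the values above $t$, and the lemma follows.

Suppose now that $\lambda<\ell^{d+1}$. Then (15) gives, under either measure,
$$\sum_{x\in V_n}\Big(\sum_{|y-x|\le\sqrt n}\mathbb EI_x\,\mathbb EI_y+\sum_{2\ell<|y-x|\le\sqrt n}\mathbb E[I_xI_y]\Big)\le C/\ell.\tag{16}$$

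Let $E_{x,k}$ be the event that $I_x=1$ and that $\Lambda_{2\ell}(x)$ contains exactly $k$ occurrences, that is, $k$ sites $y$ with $I_y=1$. This event depends on $\Lambda_{3\ell}(x)$. Attach independent uniform labels to all sites. Let $Y_{x,k}$ indicate that $E_{x,k}$ holds and that $x$ has the smallest label among these $k$ sites.

If no two occurrences are at a distance in $(2\ell,4\ell]$, then being within distance $2\ell$ is an equivalence relation on occurrences. In that case, on the torus,
$$X_n(A)=\sum_{x\in V_n}\sum_kkY_{x,k}.$$
By (16), this identity fails with probability at most $C/\ell$. On $\mathbb Z^d$ we must also exclude occurrences within distance $2\ell$ of the boundary of $V_n$. This costs at most $C\lambda\ell/n\le C/\ell$.

Apply Proposition 5.1 with $B_{(x,k)}=\{(y,j):|x-y|\le2L\}$. Two distinct indicators with $|x-y|\le2\ell$ cannot both equal $1$. So $\beta_1+\beta_2\le C/\ell$ by (16).

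Given all spins, and the labels outside $\Lambda_L(x)$, the mean of $Y_{x,k}$ is $k^{-1}\mathbf 1_{E_{x,k}}$. The indicators outside $B_{(x,k)}$ depend only on the spins and labels outside $\Lambda_L(x)$. Thus (13) at scale $3\ell$ gives
$$\beta_3\le2n^d\sum_{k\le|\Lambda_{2\ell}|}\big(\ell^{-d-2}\nu(E_{0,k})+n^{-10d}\big)\le C/\ell.$$

Hence $X_n(A)$ is within total variation distance $C/\ell$ of the compound Poisson law with parameters $\sum_x\mathbb EY_{x,k}$. By (13), these parameters are within $\ell^1$ distance $C/\ell$ of $(n^d/k)\,\nu(E_{0,k})$. The latter differ from those of $Q$, in $\ell^1$, by at most
$$2n^d\sum_{2\ell<|y|\le\sqrt n}\mathbb E_\nu[I_0I_y]\le C/\ell.\qquad\square$$

PROOF OF THEOREM 4.1. Take $c$, $t$ and $P^\pm$ from Proposition 3.2, and apply Lemma 5.2 to each $t$-regular pair $(P^s,\nu^s)$. A remaining component has weight at most $Ct^{-1/2}$. Therefore
$$d_t\big(\mathcal L(X_n(A)),\ w^+Q^++w^-Q^-\big)\le Ct^{-1/2}\le Cn^{-c}.$$
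Since $d_{n^c}\le d_t$, this proves the statement on the torus. The statement under $\nu^+$ is the second assertion of Lemma 5.2. For the nearest-neighbor model, (H) holds, so no window is excluded. □
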